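\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Brane}{Brane}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rigidity of knotted clean Lagrangian intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

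\begin{abstract}
The conormal bundle of a link $K\subset\mathbb R^3$ meets the zero section of $T^\ast\mathbb R^3$ cleanly along $K$. We prove that if $K$ is fibered, alternating or positive, then no compactly supported Hamiltonian isotopy can turn this intersection into a different link with the same number of components. This follows from a theorem about arbitrary links: the link group can only change by passing to the quotient by a perfect subgroup. In particular, the Alexander polynomial of the intersection never changes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conormal construction translates knot theory into contact and symplectic topology. To a link $K\subset\R^3$ it assigns the Lagrangian submanifold
\[
L_K:=\{(q,p)\in T^\ast\R^3 \mid q\in K,\ p|_{T_qK}=0\}
\]
and its Legendrian boundary $\varLambda_K$ in the unit cotangent bundle. The Legendrian contact homology of $\varLambda_K$ is knot contact homology \cite{Ng08,EENS13}. It detects the unknot \cite{Ng08,CELN17}, and Asplund has extended it to tangles and given gluing formulas for it \cite{Asp22}. The Legendrian isotopy class of $\varLambda_K$ determines a knot $K$ up to mirror image \cite{She19,ENS18}.

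The link can also be read off directly from the Lagrangian, since $L_K$ meets the zero section along $K$. This intersection is \emph{clean}: it is a submanifold whose tangent spaces are the intersections of those of the two Lagrangians. We ask whether this way of recovering $K$ survives Hamiltonian isotopy. Smith raised the question for pairs of Lagrangian spheres \cite[Question 1.5]{GP21}, and Okamoto posed it for conormal bundles.

\begin{qst}[\cite{Oka23}, {\cite[Question 1.1]{AO26}}]\label{qst:main}
Given a knot $K$, is there a compactly supported Hamiltonian diffeomorphism $\varphi$ of $T^\ast\R^3$ such that $\varphi(L_K)$ meets the zero section cleanly along a knot which is not isotopic to $K$?
\end{qst}

With a smooth isotopy in place of $\varphi$, every knot type can be produced \cite[Section 1.1]{AO26}. For Hamiltonian $\varphi$, a negative answer was known when $K$ is the unknot \cite{Oka23}, a $(2,q)$-torus knot or the figure-eight knot \cite{AO26}.

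\subsection{Statement of results}

Let $K=K_1\cup\dots\cup K_r$ be an oriented link. We write $X_K$ for its exterior in $S^3$, $\pi_K$ for its group, and $m_i,l_i$ for the meridian and the Seifert longitude of $K_i$. In the following statements $\varphi$ is a compactly supported Hamiltonian diffeomorphism of $T^\ast\R^3$, and \emph{we assume that $\varphi(L_K)$ meets the zero section cleanly along an $r$-component link $K'$}. Recall that a group is \emph{perfect} if it equals its commutator subgroup.

\begin{thm}[Theorem \ref{thm:rigidity}]\label{thm:intro_rigidity}
If $K$ is fibered, alternating or positive, then $K'$ is isotopic to $K$. The same holds for every homogeneous link, and more generally whenever $\pi_K$ has no nontrivial perfect subgroup.
\end{thm}

We deduce this from the following result, which makes no assumption on $K$.

\begin{thm}[Theorems \ref{thm:perfect} and \ref{thm:core}]\label{thm:intro_perfect}
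Each solid torus $\varphi(L_{K_i})$ contains exactly one component $K_i'$ of $K'$, and for a suitable orientation of $K'$ the following hold.
\begin{enumerate}
\item There is an epimorphism $\rho\colon\pi_K\to\pi_{K'}$ with perfect kernel which takes each pair $(m_i,l_i)$ to a conjugate of $(m_i',l_i')$.
\item $H^\ast(X_K;\rho^\ast V)\cong H^\ast(X_{K'};V)$ for every $\Z[\pi_{K'}]$-module $V$.
\item The knot $K_i'$ is isotopic in $\varphi(L_{K_i})$ to the core of this solid torus.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item For knots, an epimorphism preserving the meridian and longitude was constructed by Asano and Okamoto \cite{AO26}. Its existence alone cannot give rigidity, since every knot group has such an epimorphism onto the group of the unknot. The main new point is the control of the kernel. They also proved (3) under the assumption that $K'$ is isotopic to $K$.
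\item Smith's question concerns the knot type of the intersection in each of the two Lagrangians. Item (3) settles it on the conormal side for all links.
\item The proofs only use that $\varphi(L_K)$ is a union of Lagrangian solid tori which agrees with $L_K$ outside a compact set. Our results therefore also apply when there is a Lagrangian concordance with negative end $\varLambda_{K'}$ and positive end $\varLambda_K$.
\item We do not answer Question \ref{qst:main} for all knots. It remains open, for instance, for nontrivial knots with Alexander polynomial $1$, see Example \ref{ex:alexander_one}.
\end{enumerate}
\end{rmk}

Two further consequences hold for every link.

\begin{cor}[Corollary \ref{cor:invariants}]
The links $K$ and $K'$ have the same multivariable Alexander polynomial and the same Milnor invariants. If they are knots, their Blanchfield pairings are isometric.
\end{cor}

\begin{thm}[Theorem \ref{thm:axis}]\label{thm:intro_axis}
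If $\varphi(L_K)$ is disjoint from the conormal bundle of some braid axis of $K$, then $K'$ is isotopic to $K$.
\end{thm}

\subsection{Construction and method of proof}

We resolve the clean intersection by Lagrangian surgery. This gives an exact Lagrangian $Y\subset T^\ast S^3$ which meets the zero section precisely in the exterior of $K'$, but whose ends lie along $K$. Sheaf quantization turns a local system $V$ on $Y$ into a sheaf $F(V)$ on $S^3$. We compute its cohomology in two ways.

First, the cohomology localizes to the intersection of $Y$ with the zero section, so it equals $H^\ast(X_{K'};V)$. Second, we show that $F(V)$ is a local system $\rho^\ast V$ on $X_K$, extended by zero. Comparing the two answers gives Theorem \ref{thm:intro_perfect}(2). Taking for $V$ the module of functions on $\pi_{K'}$ then shows that $\rho$ is surjective with perfect kernel.

The difficulty in the second computation is that $Y$ may have many sheets over a neighborhood of $K$, so that $F(V)$ need not obviously vanish there. Its behavior near $K_i$ is governed by a factorization $\beta\alpha=1\pm m_i$ in a group ring. A degree count forces one of the factors to be a unit, and the first computation shows that it must be $\alpha$. This is exactly the required vanishing.

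\subsection{Future directions}

Our results support the following.

\begin{cnj}
The link $K'$ is isotopic to $K$ for every $K$ and $\varphi$.
\end{cnj}

By Theorem \ref{thm:intro_perfect}, what remains is to exclude a nontrivial perfect kernel. Knot contact homology with coefficients in $\Z[H_2(ST^\ast\R^3,\varLambda_K)]$, as used in \cite{Oka25}, contains a variable that has no counterpart in our argument and may help here. It would also be interesting to treat tangles, in the spirit of \cite{Asp22}, and closed $3$-manifolds. We use in an essential way that $\varphi(L_K)$ misses the cotangent fiber at $\infty\in S^3$.

\subsection{Related work}

For two Lagrangian spheres meeting along an unknot, Smith's question was studied by Ganatra--Pomerleano \cite{GP21} and Smith--Wemyss \cite{SW23}, and answered for nearby isotopies by Asplund--Li \cite{AL25}. Okamoto obtained constraints on $K'$ from augmentations of knot contact homology \cite{Oka23,Oka25}. Asano and Okamoto \cite{AO26} use Li's cobordism functor \cite{Li21}. They introduce the smooth manifold underlying $Y$ and prove that it is irreducible, but do not use that it is Lagrangian.

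Several ingredients of our proof come from elsewhere. The surgery of a conormal bundle with the zero section appears in \cite{AENV14}. The quantization theorem is due to Jin--Treumann \cite{JT24}, following Nadler--Zaslow \cite{NZ09} and Guillermou \cite{Gui23}. The localization of cohomology to the intersection is a sheaf version of Po\'zniak's theorem \cite{Poz99}. Extracting a homomorphism of knot groups from the units of a group ring is an idea of Shende \cite{She19}. The group theory in Section \ref{sec:rigidity} is close in spirit to \cite{MM76,Gor81,BBRW16}.

\subsection*{Outline}

In Section \ref{sec:quantization} we study the sheaves associated with Lagrangians whose ends lie along a link. In Section \ref{sec:clean} we apply this to clean intersections and prove Theorem \ref{thm:intro_perfect}. The rigidity results are proved in Section \ref{sec:rigidity}. Section \ref{sec:examples} contains examples, including one which shows that rigidity fails for $3$-spheres in $\R^6$.

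\section{Sheaf quantization for Lagrangians with graphical ends}\label{sec:quantization}

Throughout, $M:=S^3=\R^3\cup\{\infty\}$, and we identify $M$ with the zero section of $T^\ast M$. A \emph{sheaf} is an object of the derived $\infty$-category of sheaves of abelian groups. We use the microlocal theory of \cite{KS90} in the form given in \cite{JT24}. A \emph{local system} is a locally constant sheaf in degree zero, whose stalks need not be finitely generated. For a closed set $S$, we write $E_S$ for the constant sheaf on $S$ with stalk $E$, and $\RG_S$ for the sheaf of sections with support in $S$.

For a link $K\subset\R^3$ we fix disjoint tubular neighborhoods $S^1\times\R^2$ of its components, with coordinates $(\theta,x)$.

\subsection{Construction of the quantization}

Let $Y\subset T^\ast M$ be an exact Lagrangian submanifold, and let $h\colon Y\to\R$ be a primitive of $p\,dq$.

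\begin{dfn}[Graphical piece]
A \emph{graphical piece} of $Y$ is a connected open set $U\subset M$ with a function $u\colon U\to\R$ such that the graph of $du$ is contained in $Y$ and $h=u$ on it. We identify $U$ with this graph. The Lagrangian $Y$ may have other points over $U$.
\end{dfn}

\begin{dfn}[Admissible Lagrangian]\label{dfn:admissible}
We call $Y$ \emph{admissible with ends along $K$} if it is connected, orientable and properly embedded, and the following hold.
\begin{enumerate}
\item Outside a compact set, $Y$ is a union of graphical pieces $(U_i,f_i)$, one for each component $K_i$, where $U_i=\{1<|x|<1+\delta\}$ and $f_i=c_i-\log(|x|-1)$ for a constant $c_i$.
\item There is a graphical piece $U$ for which $H^1(Y;\Z)\to H^1(U;\Z)$ and $H^2(Y;\Z/2)\to H^2(U;\Z/2)$ are injective.
\end{enumerate}
\end{dfn}

By (1), $h$ is proper and bounded below, and $Y$ is asymptotic to a Legendrian lift of the tori $\{|x|=1\}$. Put
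\[
\widehat Y:=\{(q,h(q,p);-\tau p,\tau)\mid (q,p)\in Y,\ \tau>0\}\subset T^\ast(M\times\R).
\]
Let $t$ be the coordinate on $\R$. Denote by $\Sh^0(Y)$ the category of sheaves on $M\times\R$ which vanish for $t\ll0$ and whose microsupport is contained in the union of $\widehat Y$ and the zero section.

Let $\cG\in\Sh^0(Y)$, and let $z\in\widehat Y$ lie over a graphical piece $(U,u)$. By \cite[Proposition 6.6.1]{KS90} there is a complex $E$ such that
\begin{equation}\label{eq:local_model}
\cG\cong E_{\{t\geq u\}}\quad\text{modulo sheaves whose microsupport misses } z.
\end{equation}
Hence the sheaf
\[
\mu_u(\cG):=(\RG_{\{t\geq u\}}\cG)|_{\{t=u\}}
\]
on $U$ is locally constant. Our main external input is the following theorem.

\begin{thm}[{Jin--Treumann \cite{JT24}}]\label{thm:JT}
Let $Y$ be admissible. The Kashiwara--Schapira stack of $\widehat Y$ is a locally constant sheaf $\Brane_Y$ of $\Z$-linear categories on $Y$, whose fiber is the derived category of abelian groups. Microlocalization is an equivalence $\Sh^0(Y)\to\Gamma(Y;\Brane_Y)$.
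\end{thm}

\begin{rmk}
Jin and Treumann treat embedded exact Lagrangians that are asymptotic to a Legendrian and have a proper primitive bounded on one side. Our conventions agree with theirs up to the signs of $p$ and $t$. No general position assumption on the front is needed, since both categories are invariant under compactly supported Hamiltonian perturbations of $Y$ \cite{GKS12}.
\end{rmk}

\begin{lma}\label{lma:quantization}
Let $Y$ be admissible. There is a functor $V\mapsto\cG(V)$ from local systems on $Y$ to $\Sh^0(Y)$ with the following properties.
\begin{enumerate}
\item For each graphical piece $(U,u)$ there are an integer $d_U$ and a local system $\epsilon_U$ on $U$ with stalk $\Z$ such that $\mu_u(\cG(V))\cong(V|_U\otimes\epsilon_U)[d_U]$, naturally in $V$.
\item Orient $Y$. If $d_U=d_{U'}$, then the projection $Y\to M$ preserves orientation on both $U$ and $U'$, or on neither.
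\end{enumerate}
\end{lma}

\begin{proof}
The $\Z$-linear autoequivalences of the derived category of $\Z$ are the shifts, and their automorphisms are $\pm1$. So $\Brane_Y$ is classified by a class in $H^1(Y;\Z)$ and a class in $H^2(Y;\Z/2)$. Over a graphical piece it is trivialized by $\mu_u$. Both classes therefore vanish by Definition \ref{dfn:admissible}(2). Choose a global trivialization, and define $\cG$ by inverting the equivalence of Theorem \ref{thm:JT}. Two trivializations over $U$ differ by tensoring with an invertible locally constant sheaf, which gives (1).

Up to sign, $d_U-d_{U'}$ is the Maslov index, relative to the cotangent fibers, of a path in $Y$ from $U$ to $U'$ \cite[Section 7.5]{KS90}. After a generic perturbation this is a signed count of the folds of $Y\to M$ crossed by the path. The Jacobian changes sign at each fold, which gives (2).
\end{proof}

\subsection{The sheaf at large height}

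Fix $t_1>0$ larger than all values of $h$ outside the ends $U_i$. The torus $T_i:=\{f_i=t_1\}$ is regarded as a subset of both $M$ and $Y$. It bounds an open solid torus $N_i\subset M$ with core $K_i$, and $X:=M\setminus\bigcup_iN_i$ is the exterior of $K$. Define
\[
F(V):=\cG(V)|_{M\times\{t_1\}},\qquad W_i(V):=(V|_{T_i}\otimes\epsilon_i)[d_i],
\]
where $\epsilon_i$ and $d_i$ are the data that Lemma \ref{lma:quantization} assigns to $U_i$. We drop $V$ from the notation when it is understood.

\begin{lma}\label{lma:ends}
The sheaf $F$ is locally constant on $X$ and on each $N_i$. Let $A_i$ be the locally constant extension of $F|_{N_i}$ to $\overline N_i$. There is an exact triangle of sheaves on $\overline N_i$, natural in $V$,
\begin{equation}\label{eq:triangle}
W_i\longrightarrow F|_{\overline N_i}\longrightarrow A_i\longrightarrow W_i[1].
\end{equation}
\end{lma}

\begin{proof}
Let $I$ be a small interval around $t_1$. A diffeomorphism of $M\times I$ which preserves $t$ straightens the fronts $\{t=f_i\}$ to $T_i\times I$. In the new coordinates the microsupport of $\cG$ annihilates the $I$-direction, so $\cG$ is pulled back from $F$ \cite[Proposition 5.4.5]{KS90}. It follows that $(\RG_XF)|_{T_i}\cong\mu_{f_i}(\cG)|_{T_i}\cong W_i$, and that the nonzero covectors in the microsupport of $F$ are conormals of the $T_i$ pointing into $X$.

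Thus $F$ is locally constant on the tori and on their complement. Since the opposite conormals are not in the microsupport, the map from a stalk on $T_i$ to a nearby stalk in the interior of $X$ is an isomorphism. So $F|_X$ is locally constant. Finally, \eqref{eq:triangle} is the restriction to $\overline N_i$ of the triangle $\RG_XF\to F\to Rj_\ast j^\ast F$, where $j$ is the inclusion of $\bigcup_i N_i$.
\end{proof}

Let $D\subset\overline N_i$ be a closed meridian disk and let $y\in\partial D$. Denote by $\alpha\colon(W_i)_y\to F_y$ the stalk of the first map in \eqref{eq:triangle}. The next lemma is a form of the usual relation between the canonical and variation maps of vanishing cycles.

\begin{lma}\label{lma:variation}
There is an exact triangle, natural in $V$,
\[
\RG(D;F)\longrightarrow F_y\overset{\beta}{\longrightarrow}(W_i)_y\longrightarrow\RG(D;F)[1]
\]
such that $\beta\alpha=1-w$, where $w$ is the monodromy of $W_i$ along $\partial D$.
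\end{lma}

\begin{proof}
For every sheaf $S$ on $D$ there is a triangle $\RG(D;S)\to S_y\to\RG_c(D\setminus y;S)[1]$. Its third term vanishes when $S$ is constant, hence for $S=A_i|_D$. By \eqref{eq:triangle}, the third terms for $S=W_i|_D$ and $S=F|_D$ are therefore isomorphic. The sheaf $W_i|_D$ is a shifted local system on the circle $\partial D$. For this sheaf the third term is $(W_i)_y$ and the second map is $1-w$. The lemma follows by naturality in $S$.
\end{proof}

\subsection{Global sections}

\begin{lma}\label{lma:global}
Let $Y$ be admissible and put $C:=Y\cap M$.
\begin{enumerate}
\item If $C$ is empty, then $\RG(M;F(V))=0$.
\item If $C=u^{-1}(0)$ for a graphical piece $(U,u)$ with $u\geq0$, then there is a natural isomorphism
\[
\RG(M;F(V))\cong\RG(C;V\otimes\epsilon_U)[d_U].
\]
\item If in addition $Y$ coincides with the zero section over a neighborhood of a point $q\in M$, then there is a natural isomorphism $F(V)_q\cong(V\otimes\epsilon_U)_q[d_U]$. It is compatible with \textup{(2)} under restriction to $q$.
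\end{enumerate}
\end{lma}

\begin{proof}
The projection $t\colon M\times\R\to\R$ is proper. By \cite[Proposition 5.4.4]{KS90}, a nonzero covector $(s;\tau)$ in the microsupport of $Rt_\ast\cG$ satisfies $s\in h(C)$ and $\tau>0$. Since $Rt_\ast\cG$ vanishes near $-\infty$, this proves (1).

In case (2) it shows that $Rt_\ast\cG$ is a constant sheaf on $[0,\infty)$, extended by zero. Its stalk at $t_1$ is $\RG(M;F)$. Its stalk at $0$ is unchanged by applying $\RG_{[0,\infty)}$, so proper base change gives
\[
\RG(M;F)\cong\RG(M;\cH),\qquad \cH:=(\RG_{\{t\geq0\}}\cG)|_{\{t=0\}}.
\]
By the definition of the microsupport, $\cH$ is supported on $C$. Since $u\geq0$, there is a natural morphism $\mu_u(\cG)|_C\to\cH|_C$. We check that it is an isomorphism at each $q\in C$.

The functions $t-u$ and $t$ both vanish at $(q,0)$, and both have differential $z=(q,0;0,1)$ there. Hence both stalks, as functors of $\cG$, vanish on sheaves whose microsupport misses $z$. By \eqref{eq:local_model} we may replace $\cG$ by $E_{\{t\geq u\}}$. Both stalks are then $E$ and the morphism is the identity. Together with Lemma \ref{lma:quantization}, this proves (2).

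In case (3), the restriction of $\cG$ over a small ball around $q$ is a constant sheaf on $\{t\geq0\}$. Thus $F_q\cong\cH_q$, and the isomorphisms above commute with restriction to $\{q\}\times\R$.
\end{proof}

\section{Clean intersections and link groups}\label{sec:clean}

\begin{dfn}[Solid torus filling]
A \emph{solid torus filling} of $\varLambda_K$ is a properly embedded Lagrangian $L\subset T^\ast\R^3$ which agrees with $L_K$ outside a compact set and whose components are diffeomorphic to $S^1\times\R^2$.
\end{dfn}

Each component has one end, so there is one component $L_i$ for each $K_i$. The Lagrangian $\varphi(L_K)$ is a solid torus filling. Another example comes from a Lagrangian concordance with negative end $\varLambda_{K'}$ and positive end $\varLambda_K$: identify the symplectization with $T^\ast\R^3\setminus\R^3$ and take the closure.

\begin{asm}\label{asm:main}
In Sections \ref{sec:clean} and \ref{sec:rigidity}, $K$ is an oriented $r$-component link, and $L$ is a solid torus filling of $\varLambda_K$ which meets the zero section cleanly along an $r$-component link $K'$.
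\end{asm}

\subsection{Normal form}

Give $T^\ast(S^1\times\R^2)$ the coordinates $(\theta,x;\eta,\xi)$. An embedded curve $\gamma$ in the $(a,b)$-plane which is disjoint from $-\gamma$ defines an embedded Lagrangian
\[
Y_\gamma:=\{(\theta,a\omega;0,b\omega)\mid\theta\in S^1,\ \omega\in S^1\subset\R^2,\ (a,b)\in\gamma\},
\]
on which $p\,dq$ restricts to $b\,da$.

\begin{lma}\label{lma:normal_form}
We can replace $L$ by an embedded Lagrangian with bounded projection to $\R^3$, without changing its intersection $K'$ with the zero section or the diffeomorphism type of $(L,K')$, so that the following hold.
\begin{enumerate}
\item Near each component of $K'$, the Lagrangian $L$ is the graph of $dg$, where $g=|x|^2/2$ in suitable tubular coordinates around that component.
\item Each $L_i$ is admissible with a single end along $K_i$.
\end{enumerate}
\end{lma}

\begin{proof}
Identify vectors and covectors by the Euclidean metric, and let $\nu$ be the normal bundle of $K'$. Since the intersection is clean, along $K'$ we have
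\[
TL=\{(v+S\xi,\xi)\mid v\in TK',\ \xi\in\nu\}
\]
for a symmetric endomorphism $S$ of $\nu$. Let $\chi$ be a compactly supported function on $T^\ast\R^3$ which equals $1$ near $K'$. The time-$s$ flow of $\chi|p|^2/2$ fixes the zero section pointwise and replaces $S$ by $S+s$, which is positive definite for large $s$. Near $K'$ the image of $L$ is then the graph of a closed $1$-form vanishing along $K'$. Its primitive has normal Hessian $(S+s)^{-1}$, and the Morse--Bott lemma gives (1).

Next we use the tubular coordinates around $K_i$. For large $R$, the part of $L$ in $\{|x|\leq3,\ |\xi|\geq R\}$ is $Y_\gamma$ for the ray $\gamma=\{a=0,\ b\leq-R\}$. Replace this ray by a graph $a=a(b)$ with $0\leq a\leq2$, such that $a=0$ near $b=-R$ and $a=1-1/b$ for $b\ll0$. The end is now the graph of the differential of $-\log(|x|-1)$. Since $L_i$ is a solid torus, $H_1$ of its end surjects onto $H_1(L_i)$, and $H^2(L_i;\Z/2)=0$. Hence $L_i$ is exact and satisfies Definition \ref{dfn:admissible}(2).
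\end{proof}

From now on $L$ is in this normal form. When $L=\varphi(L_K)$ for a knot $K$, the following lemma is due to Okamoto \cite{Oka25}.

\begin{lma}\label{lma:winding}
Each $L_i$ contains exactly one component $K_i'$ of $K'$. This component generates $H_1(L_i)$, and the meridian of $K_i$, regarded as a curve on the end of $L_i$, is null-homologous in $L_i$.
\end{lma}

\begin{proof}
Apply Section \ref{sec:quantization} to $L_i$ and the local system $V=\mathbb F_2[H_1(L_i)]=\mathbb F_2[s^{\pm1}]$. The twists $\epsilon_U$ have no effect on $V$. As $L_i$ has no points over a neighborhood of $\infty$, the sheaf $\cG$ is locally constant near $\{\infty\}\times\R$, and hence zero there. So $F$ vanishes on the exterior of $K_i$, and \eqref{eq:triangle} gives $A_i|_{T_i}\cong V|_{T_i}[d_i+1]$.

Since $A_i$ is locally constant on $\overline N_i$, the meridian acts trivially on $V$. It is therefore null-homologous in $L_i$, and the longitude acts by $s^{\pm1}$. The cohomology of a circle with coefficients $\mathbb F_2[s^{\pm1}]$ and monodromy $s^k$ has total dimension $|k|$ if $k\neq0$, and is infinite dimensional otherwise. Thus $H^\ast(M;F)=H^\ast_c(N_i;A_i)$ is one-dimensional.

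By Lemma \ref{lma:global}(1), every $L_i$ meets the zero section, so each contains exactly one of the $r$ components of $K'$. Normalize the primitive to vanish on $K_i'$ and apply Lemma \ref{lma:global}(2) with $u=g$. We find that $H^\ast(K_i';V)$ is one-dimensional, so $K_i'$ generates $H_1(L_i)$.
\end{proof}

\subsection{Lagrangian surgery}

We work in the tubular coordinates around $K_i'$ from Lemma \ref{lma:normal_form}(1). Away from $K_i'$, the zero section corresponds to the ray $\{a>0,\ b=0\}$ and $L$ corresponds to the ray $\{a=b<0\}$. Choose $\varepsilon>0$ so small that $L$ has no other points in the box $\{\eta=0,\ |x|\leq2\varepsilon,\ |\xi|\leq2\varepsilon\}$. Let $\gamma$ be the graph of a smooth function $b\colon[-2\varepsilon,2\varepsilon]\to\R$ with
\[
b(a)=a\ \text{ for } a\leq-\varepsilon,\qquad -\varepsilon\leq b(a)<0\ \text{ for } |a|<\varepsilon,\qquad b(a)=0\ \text{ for } a\geq\varepsilon.
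\]
For each $i$, replace the part of $M\cup L$ in the box by $Y_\gamma$. The result is a connected embedded Lagrangian $Y\subset T^\ast M$. Let $X'\subset M$ be the complement of the tubes $\{|x|<\varepsilon\}$. It is the exterior of $K'$, and we denote its boundary tori by $T_i'$.

\begin{lma}\label{lma:surgery}
The Lagrangian $Y$ is admissible with ends along $K$, and it has the following properties.
\begin{enumerate}
\item $Y\cap M=X'=u^{-1}(0)$ for a graphical piece $(U,u)$, where $u\geq0$ and $U$ deformation retracts onto $X'$. Over a neighborhood of $\infty$, the Lagrangian $Y$ is the zero section.
\item The compact part $\overline Y:=\{h\leq t_1\}$ is $X'\cup Z_1\cup\dots\cup Z_r$, where $Z_i$ is the exterior of $K_i'$ in the solid torus $L_i$ truncated at $T_i$. We have $\partial Z_i=T_i\sqcup T_i'$.
\item There is a retraction $\kappa\colon Y\to X'$ which maps $Z_i$ to $T_i'$. It induces isomorphisms $H_1(T_i)\to H_1(T_i')$ which take meridians to meridians, up to sign.
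\end{enumerate}
\end{lma}

\begin{proof}
The decomposition in (2) is clear from the construction, and shows that $Y$ is orientable. The gluing along $T_i'$ identifies the meridian of $K_i'$ in $L_i$ with its meridian in $M$, since both are $\omega$-circles. By Lemma \ref{lma:winding} and excision, $H_\ast(Z_i,T_i')=0$. By duality, $H_\ast(Z_i,T_i)=0$ as well.

In particular $X'\subset Y$ is a homology equivalence. As $p\,dq$ vanishes on $X'$, the Lagrangian $Y$ is exact, and we choose $h$ to vanish on $X'$. Let $U$ be the complement of the tubes $\{|x|\leq\varepsilon/2\}$. On $U\setminus X'$ the primitive is $u=\int_\varepsilon^{|x|}b\,da>0$. This proves (1) and admissibility.

The torus $T_i'$ is a $K(\Z^2,1)$ and $H_1(T_i')\cong H_1(Z_i)$, so $Z_i$ retracts onto $T_i'$. This defines $\kappa$. By Lemma \ref{lma:winding}, the meridians of $K_i$ and of $K_i'$ both generate the kernel of $H_1(Z_i)\to H_1(L_i)$, which proves (3).
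\end{proof}

\subsection{The homomorphism of link groups}

A group $G$ is \emph{locally indicable} if each of its nontrivial finitely generated subgroups surjects onto $\Z$. In that case $\Z G$ has no zero divisors, and its units are the elements $\pm g$ with $g\in G$ \cite{Hig40}. The fundamental group of a compact, orientable, irreducible $3$-manifold with positive first Betti number is locally indicable \cite{HS85}. So is every link group, being a free product of such groups.

\begin{lma}\label{lma:factorization}
Let $G$ be locally indicable and let $\deg\colon G\to\Z$ be a homomorphism. If $\beta\alpha=1\pm g$ in $\Z G$, where $g\in G$ has degree $\pm1$, then $\alpha$ or $\beta$ is a unit.
\end{lma}

\begin{proof}
The ring $\Z G$ is a $\Z$-graded domain, so the difference between the top and the bottom degree of a nonzero element is additive under products. For $1\pm g$ this difference is $1$. Hence one of the two factors is homogeneous. The degree zero part of the equation gives that factor a one-sided inverse, and in a domain such an inverse is two-sided.
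\end{proof}

We base fundamental groups at $\infty$, and identify $\pi_K=\pi_1(X)$ and $\pi_{K'}=\pi_1(X')$.

\begin{thm}\label{thm:homomorphism}
Let $G$ be locally indicable. Let $\psi\colon\pi_1(Y)\to G$ and $\deg\colon G\to\Z$ be homomorphisms whose composition sends each meridian of $K'$ to $\pm1$. Then there is a homomorphism $\rho\colon\pi_K\to G$, and the following hold.
\begin{enumerate}
\item On each $\pi_1(T_i)$, the homomorphisms $\rho$ and $\psi$ agree up to conjugation in $G$.
\item $H^\ast(X;\rho^\ast V)\cong H^\ast(X';\psi^\ast V)$ for every $\Z G$-module $V$.
\item The map $\kappa\colon T_i\to T_i'$ has degree $+1$ when the tori are oriented as boundaries of $X$ and $X'$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the graphical piece of Lemma \ref{lma:surgery}(1). The local system $\epsilon_U$ extends to $Y$ by means of $\kappa$. After twisting and shifting the functor $\cG$, we may therefore assume that $\epsilon_U$ is trivial and $d_U=0$. For a $\Z G$-module $V$ we abbreviate $F(\psi^\ast V)$ to $F(V)$. Lemma \ref{lma:global} gives compatible natural isomorphisms
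\begin{equation}\label{eq:two_isos}
\RG(M;F(V))\cong\RG(X';\psi^\ast V),\qquad F(V)_\infty\cong V.
\end{equation}
We will use that every natural endomorphism of the forgetful functor from $\Z G$-modules to abelian groups is multiplication by an element of $\Z G$.

\emph{Step 1: definition of $\rho$.} By Lemma \ref{lma:ends} and \eqref{eq:two_isos}, $F(V)|_X$ is a local system with stalk $V$ at $\infty$. Its monodromy along a loop $c\in\pi_K$ is natural in $V$. It is thus multiplication by a unit of $\Z G$, which we write as $\pm\rho(c)$ with $\rho(c)\in G$. This defines a homomorphism $\rho$.

For the trivial module $V=\Z$, \eqref{eq:two_isos} provides a class
\[
\sigma\in H^0(M;F(\Z))\quad\text{with}\quad\sigma_\infty\neq0.
\]
Its restriction to $X$ is a nowhere vanishing section of $F(\Z)|_X$. So all the signs above are positive, and $F(V)|_X\cong\rho^\ast V$.

\emph{Step 2: the factorization.} Fix $i$, and let $D$ and $y$ be as in Lemma \ref{lma:variation}. Paths from $\infty$ to $y$ in $X$ and in $Y$ give natural identifications $F(V)_y\cong V$ and $W_i(V)_y\cong V[d_i]$. The monodromy $w$ is multiplication by $\pm g$, where $g\in G$ is the image under $\psi$ of the meridian of $K_i$. It has degree $\pm1$ by Lemma \ref{lma:surgery}(3).

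For $V=\Z G$, the composition $\beta\alpha=1-w$ is nonzero on the cohomology of $V[d_i]$, and it factors through $V$. Hence $d_i=0$. Now $\alpha$ and $\beta$ are natural endomorphisms of the forgetful functor, that is, elements of $\Z G$. By Lemma \ref{lma:factorization}, one of them is a unit.

Suppose that $\beta$ is a unit. Then $\RG(D;F(\Z))=0$ by Lemma \ref{lma:variation}. The restriction of $\sigma$ to $y$ factors through $D$, so $\sigma_y=0$. This contradicts Step 1, since $y\in X$. Therefore $\alpha$ is a unit.

\emph{Step 3: conclusion.} By \eqref{eq:triangle}, the locally constant sheaf $A_i$ vanishes at $y$, and hence everywhere. This holds for all $i$ and $V$. So $F(V)$ is the local system $\rho^\ast V$ on the closed set $X$, extended by zero, and (2) follows from \eqref{eq:two_isos}.

Moreover, $W_i\to F|_{T_i}$ is an isomorphism of local systems, so $\rho(c)\alpha=\pm\alpha\psi(c)$ for all $c\in\pi_1(T_i)$. As $\alpha\in\pm G$, this proves (1).

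Finally, orient $Y$ so that $X'$ has the orientation it inherits from $M$. Since $d_i=d_U$, the projection to $M$ preserves orientation on the ends, by Lemma \ref{lma:quantization}(2). It maps a collar of $T_i$ in $\overline Y$ onto a collar of $T_i$ in $X$, so the two boundary orientations of $T_i$ agree. Thus $[T_i]=[T_i']$ in $H_2(Z_i)$, which proves (3).
\end{proof}

\begin{thm}\label{thm:perfect}
The link $K'$ can be oriented so that there is an epimorphism $\rho\colon\pi_K\to\pi_{K'}$ with perfect kernel which takes each pair $(m_i,l_i)$ to a conjugate of $(m_i',l_i')$. For every $\Z[\pi_{K'}]$-module $V$ we have $H^\ast(X;\rho^\ast V)\cong H^\ast(X';V)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:homomorphism} with $G=\pi_{K'}$ and $\psi=\kappa_\ast$, and let $\deg$ be the total linking number with $K'$ for any orientation. This gives $\rho$ and the last assertion.

Take $V=\Map(G,\Q/\Z)$. Let $\widehat X\to X$ be the principal $G$-cover defined by $\rho$, and let $\widetilde X'$ be the universal cover of $X'$. The isomorphism becomes
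\[
H^\ast(\widehat X;\Q/\Z)\cong H^\ast(\widetilde X';\Q/\Z).
\]
In degree $0$ the right side is $\Q/\Z$, so $\widehat X$ is connected. Hence $\rho$ is surjective and $\pi_1(\widehat X)=\ker\rho$. In degree $1$ we get $\Hom(H_1(\widehat X),\Q/\Z)=0$. So $H_1(\widehat X)=0$, which means that $\ker\rho$ is perfect.

By Lemma \ref{lma:surgery}(3) we can orient $K_i'$ so that $\kappa_\ast m_i=m_i'$ in $H_1(T_i')$. By Theorem \ref{thm:homomorphism}(3), we then have $\kappa_\ast l_i=l_i'+k_im_i'$ for some integer $k_i$. Up to conjugation the same formulas describe $\rho$ on $\pi_1(T_i)$. In $H_1(X)$ the class of $l_i$ is a combination of the $m_j$ with $j\neq i$, and likewise for $l_i'$ in $H_1(X')$. Abelianizing $\rho$ therefore gives $k_i=0$.
\end{proof}

\begin{rmk}
For knots, $\widetilde X'$ is contractible, so the proof shows that $\widehat X$ is acyclic. In other words, $X_{K'}$ is Quillen's plus construction on $X_K$ with respect to $\ker\rho$.
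\end{rmk}

\subsection{The knot type in the filling}

We use the following special case of \cite[Theorem 1.1]{Gab89}, as in \cite[Section 2.2]{AO26}. Let $J$ be a knot in a solid torus which generates the first homology, and perform a nontrivial surgery on $J$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The result is a solid torus, and $J$ is isotopic to the core.
\item[(b)] The result has a closed connected summand with finite nontrivial first homology.
\item[(c)] The result is irreducible and has incompressible boundary.
\end{enumerate}

\begin{thm}\label{thm:core}
Each $K_i'$ is isotopic in $L_i$ to the core of $L_i$.
\end{thm}

\begin{proof}
By Lemma \ref{lma:winding}, each component of the original filling satisfies Assumption \ref{asm:main} by itself. So we may assume $r=1$ and drop the index.

We first recall from \cite{AO26} why $\overline Y$ is irreducible. The knot $K'$ does not lie in a ball in $L$, so $Z$ is irreducible. The torus $T'$ is incompressible in $Z$ because it injects on homology. If $K'$ is knotted in $M$, then $T'$ is also incompressible in the irreducible manifold $X'$, and so $\overline Y=X'\cup Z$ is irreducible. If $K'$ is unknotted in $M$, then $\overline Y$ is the result of a nontrivial surgery on $K'\subset L$. Case (b) is excluded since $H_1(\overline Y)=\Z$, so $\overline Y$ is again irreducible.

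Hence $\overline Y$ is aspherical and $G:=\pi_1(Y)$ is locally indicable. Apply Theorem \ref{thm:homomorphism} with $\psi$ the identity and $\deg$ the abelianization. By item (1) of that theorem, $\rho$ is induced by a map $X\to\overline Y$ which is the identity on the boundary torus $T$. Such a map has degree $\pm1$, so $\rho$ is surjective. Item (2), in degree $0$ and with $V=\Map(G,\Q/\Z)$, now shows that $\pi_1(X')\to G$ is surjective.

If $K'$ is knotted in $M$, then $G$ is the amalgamated product $\pi_1(X')\ast_{\pi_1(T')}\pi_1(Z)$, and surjectivity forces $\pi_1(T')=\pi_1(Z)$. Then $Z\cong T'\times[0,1]$ by \cite[Theorem 10.2]{Hem76}, so $K'$ is a core. If $K'$ is unknotted in $M$, then $G$ is cyclic. This excludes case (c), and case (a) gives the result.
\end{proof}

\section{Rigidity of the link type}\label{sec:rigidity}

By Waldhausen's theorem, two oriented links are isotopic if there is an isomorphism of their groups which takes each meridian--longitude pair to a conjugate of the corresponding pair \cite{Wal68}, \cite[Section 6.1]{Kaw96}. It thus suffices to show that the kernel in Theorem \ref{thm:perfect} is trivial.

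\subsection{Fibered and homogeneous case}

\begin{lma}\label{lma:no_perfect}
Suppose that $K$ has a connected Seifert surface $\varSigma$ whose Seifert matrix has nonzero determinant and whose complement in $S^3$ has free fundamental group. Then $\pi_K$ has no nontrivial perfect subgroup.
\end{lma}

\begin{proof}
Let $P$ be $X_K$ cut open along $\varSigma$. On $H_1$, the two inclusions $\varSigma\to P$ are given by the Seifert matrix and its transpose. Neither space has higher homology, so both inclusions are rational homology equivalences. The infinite cyclic cover $X_\infty$ dual to $\varSigma$ is a chain of copies of $P$ glued along copies of $\varSigma$. By excision, the inclusion of each copy of $P$ or $\varSigma$ in $X_\infty$ is a rational homology equivalence. In particular $\varGamma:=\pi_1(X_\infty)$ has $H_2(\varGamma;\Q)=0$.

Write $\varGamma_n$ for the lower central series, and put $\varGamma_\omega:=\bigcap_n\varGamma_n$. By Stallings' theorem \cite[Theorem 7.3]{Sta65}, a homomorphism $\varPhi\to\varGamma$ which is bijective on $H_1(-;\Q)$ and surjective on $H_2(-;\Q)$ induces isomorphisms
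\[
(\varPhi_n/\varPhi_{n+1})\otimes\Q\cong(\varGamma_n/\varGamma_{n+1})\otimes\Q
\]
for all $n$. If $\varPhi$ is free, the groups $\varPhi_n/\varPhi_{n+1}$ are torsion-free and $\bigcap_n\varPhi_n$ is trivial, so $\varPhi\to\varGamma/\varGamma_\omega$ is injective. This applies to the fundamental group of each copy of $P$ or $\varSigma$.

It follows that the decomposition of $X_\infty$ is a graph of groups decomposition of $\varGamma$, and that the normal subgroup $\varGamma_\omega$ meets all vertex groups trivially. So $\varGamma_\omega$ acts freely on the Bass--Serre tree and is a free group. A perfect subgroup of $\pi_K$ lies in $\varGamma$, and then in every $\varGamma_n$. It is therefore free, and hence trivial.
\end{proof}

Homogeneous links were introduced by Cromwell \cite{Cro89}. They include all alternating links and all positive links.

\begin{thm}\label{thm:rigidity}
If $\pi_K$ has no nontrivial perfect subgroup, then $K'$ is isotopic to $K$. This is the case if $K$ is fibered or homogeneous, or a split union of such links.
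\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:perfect} and Waldhausen's theorem.

If $X_K$ fibers over the circle, a perfect subgroup of $\pi_K$ lies in the fundamental group of the fiber. This group is free, so the subgroup is trivial.

Suppose that $K$ has a connected homogeneous diagram, and let $\varSigma$ be the surface produced by Seifert's algorithm. As for any surface obtained by this algorithm from a connected diagram, the exterior of $\varSigma$ is a handlebody. By \cite{Cro89}, the Conway polynomial of $K$ has degree $b_1(\varSigma)$. Its coefficient in that degree is the determinant of the Seifert matrix, up to sign. So Lemma \ref{lma:no_perfect} applies.

Finally, the group of a split union is a free product. The absence of nontrivial perfect subgroups passes to free products, because the kernel of $G_1\ast G_2\to G_1\times G_2$ is free.
\end{proof}

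\subsection{General case}

A \emph{braid axis} for $K$ is an unknot $A\subset\R^3\setminus K$ such that $K$ is a closed braid in the solid torus $S^3\setminus A$. Every link has one, by Alexander's theorem.

\begin{thm}\label{thm:axis}
If $L$ is disjoint from $L_A$ for some braid axis $A$ of $K$, then $K'\cup A$ is isotopic to $K\cup A$, and $K'$ is isotopic to $K$.
\end{thm}

\begin{proof}
The union $L\cup L_A$ is a solid torus filling of $\varLambda_{K\cup A}$ which meets the zero section cleanly along $K'\cup A$. The exterior of $K\cup A$ fibers over the circle, with a punctured disk as fiber. As in the proof of Theorem \ref{thm:rigidity}, the homomorphism of Theorem \ref{thm:perfect} is an isomorphism. Waldhausen's theorem then gives an isotopy which respects the ordering of the components.
\end{proof}

For $L=\varphi(L_K)$, the hypothesis holds whenever $\varphi$ is sufficiently $C^0$-small or is supported over a tubular neighborhood of $K$.

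\begin{cor}\label{cor:invariants}
For every $K$, the homomorphism $\rho$ induces isomorphisms on the quotients by all terms of the derived series and of the lower central series. The links $K$ and $K'$ have the same multivariable Alexander polynomial and the same Milnor invariants. If they are knots, their Blanchfield pairings are isometric.
\end{cor}

\begin{proof}
A perfect subgroup is contained in every term of both series, which gives the first statement. The Alexander polynomial is determined by the metabelian quotient together with the meridians. The Milnor invariants are determined by the nilpotent quotients together with the conjugacy classes of the pairs $(m_i,l_i)$ \cite{Mil57}.

For knots, $X'$ is aspherical, so $\rho$ is induced by a map $X\to X'$ which is an orientation preserving homeomorphism on the boundary. This map has degree one and is an isomorphism on homology with coefficients in $\Z[t^{\pm1}]$. It therefore intertwines the Poincar\'e duality, Bockstein and evaluation maps that define the Blanchfield pairings.
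\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}[Rigid links]
Theorem \ref{thm:rigidity} applies to all torus links and algebraic links, which are fibered. It applies to all two-bridge links and to the Borromean rings, which are alternating. It also applies to unlinks with any number of components.
\end{ex}

\begin{ex}[Unknotting the intersection]
Okamoto asked whether $K'$ can be the unknot when $K$ is not. He excluded this when $K$ has a nontrivial $(2,q)$-torus knot or the figure-eight knot as a connected summand \cite{Oka25}. Corollary \ref{cor:invariants} excludes it for every knot with $\Delta_K\neq1$. In the same way, a summand $J$ with $\Delta_J\neq1$ can never be removed from a knot $K'\#J$, although there is always an epimorphism $\pi_{K'\#J}\to\pi_{K'}$ preserving the meridian and longitude.
\end{ex}

\begin{ex}[Alexander polynomial one]\label{ex:alexander_one}
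Let $K$ be a nontrivial knot with $\Delta_K=1$, such as the untwisted Whitehead double of a trefoil. The commutator subgroup of $\pi_K$ is perfect, and the infinite cyclic cover of $X_K$ is acyclic. The abelianization $\pi_K\to\Z$ therefore satisfies every conclusion of Theorem \ref{thm:perfect}, with $K'$ the unknot. Our results do not decide whether it is realized by a filling. By Theorem \ref{thm:axis}, such a filling would have to meet the conormal bundle of every braid axis of $K$.
\end{ex}

\begin{ex}[Haefliger knots]
The analog of Question \ref{qst:main} has a positive answer in codimension three. There are infinitely many isotopy classes of smooth $3$-spheres $K'\subset\R^6$ \cite{Hae62}. We show that each of them arises as a clean intersection $\varphi(L_K)\cap\R^6$, where $K$ is the standard $3$-sphere.

As in the proof of Lemma \ref{lma:normal_form}(1), first move $L_K$ by a Hamiltonian isotopy fixing the zero section, so that near $K$ it is the graph of $dg$ with $g=|x|^2/2$. Here $(\theta,x)\in S^3\times\R^3$ are tubular coordinates.

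The exterior of $K'$ in $S^6$ and its boundary are simply connected, and the inclusion of a meridian $2$-sphere into the exterior is a homotopy equivalence. By the $h$-cobordism theorem, the exterior is a tubular neighborhood of this unknotted $2$-sphere. So after an isotopy of $K'$, the set $N=\{|x|\leq1\}$ is a tubular neighborhood of both $K$ and $K'$. Choose a Morse--Bott function $g'$ on $N$ with critical set $K'$ which equals $g$ near $\partial N$.

On $\{|x|\leq\delta\}$, interpolate linearly between $g$ and $\delta^2g'(\theta,x/\delta)$. The differentials of these functions are $O(\delta)$, so for small $\delta$ their graphs avoid the rest of the Lagrangian. This is a compactly supported exact isotopy of embedded Lagrangians, and it extends to a compactly supported Hamiltonian isotopy. The final Lagrangian meets the zero section cleanly along a rescaled copy of $K'$.
\end{ex}

\begin{thebibliography}{BBRW16}

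\bibitem[AENV14]{AENV14} M.~Aganagic, T.~Ekholm, L.~Ng and C.~Vafa, \emph{Topological strings, D-model, and knot contact homology}, Adv. Theor. Math. Phys. \textbf{18} (2014).

\bibitem[AL25]{AL25} J.~Asplund and Y.~Li, \emph{Persistence of unknottedness of clean Lagrangian intersections}, arXiv:2501.09110.

\bibitem[AO26]{AO26} T.~Asano and Y.~Okamoto, \emph{Topological constraints on clean Lagrangian intersections via microlocal sheaf theory}, arXiv:2603.17960.

\bibitem[Asp22]{Asp22} J.~Asplund, \emph{Tangle contact homology}, arXiv:2210.03036.

\bibitem[BBRW16]{BBRW16} M.~Boileau, S.~Boyer, D.~Rolfsen and S.~C.~Wang, \emph{One-domination of knots}, Illinois J. Math. \textbf{60} (2016).

\bibitem[CELN17]{CELN17} K.~Cieliebak, T.~Ekholm, J.~Latschev and L.~Ng, \emph{Knot contact homology, string topology, and the cord algebra}, J. \'Ec. polytech. Math. \textbf{4} (2017).

\bibitem[Cro89]{Cro89} P.~R.~Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989).

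\bibitem[EENS13]{EENS13} T.~Ekholm, J.~Etnyre, L.~Ng and M.~Sullivan, \emph{Knot contact homology}, Geom. Topol. \textbf{17} (2013).

\bibitem[ENS18]{ENS18} T.~Ekholm, L.~Ng and V.~Shende, \emph{A complete knot invariant from contact homology}, Invent. Math. \textbf{211} (2018).

\bibitem[Gab89]{Gab89} D.~Gabai, \emph{Surgery on knots in solid tori}, Topology \textbf{28} (1989).

\bibitem[GKS12]{GKS12} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. \textbf{161} (2012).

\bibitem[Gor81]{Gor81} C.~McA.~Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. \textbf{257} (1981).

\bibitem[GP21]{GP21} S.~Ganatra and D.~Pomerleano, \emph{A log PSS morphism with applications to Lagrangian embeddings}, J. Topol. \textbf{14} (2021).

\bibitem[Gui23]{Gui23} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023).

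\bibitem[Hae62]{Hae62} A.~Haefliger, \emph{Knotted $(4k-1)$-spheres in $6k$-space}, Ann. of Math. (2) \textbf{75} (1962).

\bibitem[Hem76]{Hem76} J.~Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[Hig40]{Hig40} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940).

\bibitem[HS85]{HS85} J.~Howie and H.~Short, \emph{The band-sum problem}, J. London Math. Soc. (2) \textbf{31} (1985).

\bibitem[JT24]{JT24} X.~Jin and D.~Treumann, \emph{Brane structures in microlocal sheaf theory}, J. Topol. \textbf{17} (2024), arXiv:1704.04291.

\bibitem[Kaw96]{Kaw96} A.~Kawauchi, \emph{A survey of knot theory}, Birkh\"auser, 1996.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Li21]{Li21} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory I}, arXiv:2108.10914.

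\bibitem[Mil57]{Mil57} J.~Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton University Press, 1957.

\bibitem[MM76]{MM76} E.~J.~Mayland and K.~Murasugi, \emph{On a structural property of the groups of alternating links}, Canad. J. Math. \textbf{28} (1976).

\bibitem[Ng08]{Ng08} L.~Ng, \emph{Framed knot contact homology}, Duke Math. J. \textbf{141} (2008).

\bibitem[NZ09]{NZ09} D.~Nadler and E.~Zaslow, \emph{Constructible sheaves and the Fukaya category}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[Oka23]{Oka23} Y.~Okamoto, \emph{On knot types of clean Lagrangian intersections in $T^\ast\mathbb R^3$}, arXiv:2305.09912.

\bibitem[Oka25]{Oka25} Y.~Okamoto, \emph{Topological constraints on clean Lagrangian intersections from $\mathbb Q$-valued augmentations}, arXiv:2505.00330.

\bibitem[Po\'z99]{Poz99} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Amer. Math. Soc. Transl. Ser. 2 \textbf{196} (1999).

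\bibitem[She19]{She19} V.~Shende, \emph{The conormal torus is a complete knot invariant}, Forum Math. Pi \textbf{7} (2019).

\bibitem[Sta65]{Sta65} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965).

\bibitem[SW23]{SW23} I.~Smith and M.~Wemyss, \emph{Double bubble plumbings and two-curve flops}, Selecta Math. \textbf{29} (2023).

\bibitem[Wal68]{Wal68} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968).

\end{thebibliography}

\end{document}
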